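\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\n}{n_\infty}

\title{Exact rates of convergence for all subcritical masses in the
two-dimensional parabolic-elliptic Keller-Segel model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Below the critical mass $8\pi$, solutions of the parabolic-elliptic Keller-Segel
system in the plane approach a self-similar solution. We determine the distance
to that solution for every nonnegative initial measure, at every time and in every
$L^p$ norm, up to a factor that depends only on the mass. It is given by two
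truncated moments of the initial measure. For data with Gaussian decay we obtain
the optimal exponential rate in self-similar variables, and two successively faster
rates under moment conditions. For data with finite second moment we prove bounds
with explicit constants in relative entropy and in Wasserstein distance.
\end{abstract}

\section{Introduction and main results}

With $E(x)=-\frac1{2\pi}\log|x|$, the parabolic-elliptic Keller-Segel system is
\begin{equation}\label{KS}
\partial_tu=\Delta u-\nabla\cdot(u\,\nabla v),\qquad \nabla v=\nabla E*u,
\qquad u(0)=u_0,\qquad x\in\R^2,\ t>0.
\end{equation}
Our only standing assumption is that
\begin{equation}\label{H}
u_0\ \text{is a nonnegative Borel measure},\qquad M:=u_0(\R^2)\in(0,8\pi).
\end{equation}
There is then a unique mild solution \cite{BM}, and it is global \cite{N1,BC}.
It is nonnegative, has mass $M$, and tends narrowly to $u_0$ as $t\to0$. For $t>0$
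it is classical, and continuous in time with values in $W^{k,1}\cap W^{k,\infty}$
for all $k$ \cite{BC}. In the self-similar variables
\begin{equation}\label{var}
n(\tau,y)=2t\,u\big(t,\sqrt{2t}\,y\big),\qquad t=\tfrac12e^{2\tau},
\end{equation}
the system becomes
\begin{equation}\label{RKS}
\partial_\tau n=\Delta n+\nabla\cdot\big(n\,(y-\nabla c)\big),\qquad \nabla c=\nabla E*n .
\end{equation}
It has a smooth, positive, radial stationary state $\n$ of mass $M$, proportional to
$e^{c_\infty-|y|^2/2}$ with $c_\infty=E*\n$, and this state is unique
\cite{BKLN,BDP}. The corresponding solution of \eqref{KS} is
$U(t,x)=(2t)^{-1}\n(x/\sqrt{2t})$, with initial datum $M\delta_0$. We write
$\|\cdot\|_p$ for the norm of $L^p(\R^2)$, $X=L^2(\n^{-1}dy)$ and $b=\n(0)$.

Convergence of $n$ to $\n$ was proved in \cite{BDP} for data with finite entropy and
second moment, and by Nagai \cite{N2} for $L^1$ data. Blanchet, Dolbeault, Escobedo
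and Fern\'andez \cite{BDEF} obtained the rate $\|n-\n\|_X^2\le Ce^{-\delta\tau}$ for
data in $X$ with mass below a small constant $M^*$. Campos and Dolbeault \cite{CD}
reached $\delta=2$ for all $M<8\pi$, for data that are less concentrated than a
stationary state of larger mass. Calvez and Carrillo \cite{CC} proved that the
Wasserstein distance to $\n$ decays like $e^{-\tau}$ for radial solutions. Ega\~na
Fern\'andez and Mischler \cite{EM} proved $\|n-\n\|_{4/3}\le Ce^{-\tau}$ for data with
finite entropy and a moment of order $k>3$. Their constant is not explicit, and with
only a second moment they obtain a slower, unspecified rate. The recent account
\cite{BC} states convergence without a rate for measure data, and refers to
\cite{EM} for sharp rates.

Our main result identifies the rate for each initial measure. Set
\[
\sigma(t)=\int\min\Big\{1,\frac{|x|^2}t\Big\}\,du_0,\qquad
\nu(t)=\frac1{\sqrt t}\int_{|x|\le\sqrt t}x\,du_0,\qquad D(t)=\sigma(t)+|\nu(t)|.
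\]

\begin{theorem}\label{T1}
For each $M\in(0,8\pi)$ there is a constant $C$, depending only on $M$, such that for
all $u_0$ satisfying \eqref{H}, all $p\in[1,\infty]$ and all $t>0$,
\[
C^{-1}D(t)\le t^{1-\frac1p}\,\|u(t)-U(t)\|_p\le C\,D(t).
\]
\end{theorem}

Since $u_0(\{|x|>\sqrt t\})\le D(t)\le2\int\min\{1,|x|/\sqrt t\}\,du_0$, and since
$t\sigma(t)$ increases to $\int|x|^2du_0$, the quantity
$d(t)=t^{1-1/p}\|u(t)-U(t)\|_p$ behaves as follows for $t\to\infty$.
\begin{itemize}
\item For $0<\gamma<\frac12$, $d(t)=O(t^{-\gamma})$ if and only if
$u_0(\{|x|>r\})=O(r^{-2\gamma})$.
\item A finite first moment suffices for $d(t)=O(t^{-1/2})$, which is the rate of
\cite{EM}. This rate is exact if $\int x\,du_0\ne0$.
\item $d(t)=O(t^{-1})$ if and only if $\int|x|^2du_0<\infty$ and $\int x\,du_0=0$.
\item $\liminf t\,d(t)>0$ unless $u_0=M\delta_0$.
\end{itemize}

In the setting of \cite{BDEF,CD} we prove the following.

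\begin{theorem}\label{T2}
For each $M\in(0,8\pi)$ there is $\Lambda=\Lambda(M)>2$ with the following property.
Let $n$ solve \eqref{RKS} with $n(0)=n_0\ge0$ of mass $M$ and $\|n_0\|_X\le K$. Let
$A_1=\int y\,n_0$ and $A_2=\int|y|^2(n_0-\n)$. Then, for all $\tau\ge0$,
\[
C^{-1}\big(|A_1|^2e^{-2\tau}+A_2^2\,e^{-4\tau}\big)\le\|n(\tau)-\n\|_X^2\le
C\big(|A_1|^2e^{-2\tau}+A_2^2\,e^{-4\tau}+\|n_0-\n\|_X^2\,e^{-2\Lambda\tau}\big),
\]
where $C$ depends only on $M$ and $K$.
\end{theorem}

Thus the theorem of \cite{BDEF} holds with $M^*=8\pi$ and the optimal exponent
$\delta=2$, without the concentration assumption of \cite{CD}. The exponent is $4$ if
$A_1=0\ne A_2$, and larger than $4$ if $A_1=A_2=0$. The last fact is a nonlinear
effect: for the heat equation, anisotropic second moments contribute at order
$e^{-4\tau}$.

Our third result has explicit constants. Here $W_2$ is the quadratic Wasserstein
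distance between measures of mass $M$.

\begin{theorem}\label{T3}
Assume \eqref{H} and $V:=\int|x|^2du_0<\infty$. Then, for all $t>0$,
\[
\int u(t)\log\frac{u(t)}{U(t)}\,dx\le\Big(1+\frac b2\Big)\frac V{4t},
\qquad W_2\big(u(t),U(t)\big)^2\le V=W_2(u_0,M\delta_0)^2 .
\]
The second inequality is an equality whenever $u_0$ is a Dirac mass.
\end{theorem}

\begin{remark}
The proofs have three ingredients.
\begin{enumerate}
\item The solution is always less concentrated than $U$ (Section~\ref{S2}). This
comparison method is due to D\'iaz, Nagai and Rakotoson \cite{DNR} and Nagai
\cite{N1,N2}. Gallagher, Gallay and Lions \cite{GGL} observed, for the vorticity
equation, that such a comparison and equality of second moments force two functions
to coincide. In Section~\ref{S3} we make their observation quantitative, and extend it
to data without moments.
\item The quadratic forms $Q_1$, $Q_2$ of Section~\ref{S4}, the eigenvalues $1$ and $2$
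of the linearised operator and the spectral gap $1$ are in \cite{CD}. We need, and
prove, that the rest of the spectrum lies strictly above $2$.
\item In Section~\ref{S5} the solution is split into a tail and a part in $X$, in the
spirit of the enlargement method used in \cite{EM}. The moments of the second part are
controlled by Section~\ref{S3}, and the remaining modes by the spectral gap.
\end{enumerate}
The form of Theorem~\ref{T1} is modelled on the two-sided bounds by truncated moments
in the central limit theorem \cite{Hall}.
\end{remark}

Unless stated otherwise, $C$ denotes constants that depend only on $M$. We regard
quantities as functions of $t$ or of $\tau$ through \eqref{var}, and we write
$\rho=u-U$.

\section{Decay estimates of $u(t)$ in $L^\infty(\R^2)$}\label{S2}

With $r=|y|$ and $m(r)=\int_0^r\n(s)\,s\,ds$, we have $c_\infty'=-m/r$. Hence
\begin{equation}\label{prof}
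\n'=-\Big(r+\frac mr\Big)\n,\qquad \tfrac12r^2\n<m\le\tfrac12b\,r^2\quad(r>0),
\qquad \n\le b\,e^{-r^2/2}.
\end{equation}
We include a short proof of the comparison principle, in the form that we need.

\begin{lemma}\label{Lcomp}
For all $t,\lambda>0$, $\ \int(u(t)-\lambda)_+\,dx\le\int(U(t)-\lambda)_+\,dx$.
\end{lemma}

\begin{proof}
Let $k(t,s)=\sup_{|A|=s}\int_Au(t)$, and define $K$ in the same way from $U$. Since
$\int(u-\lambda)_+=\sup_s(k-\lambda s)$, it suffices to show that $k\le K$. The
derivative $k_s=u^*$ is the decreasing rearrangement of $u$, and it is continuous.
Moreover $K_{ss}<0$ and $K_t=4\pi sK_{ss}+KK_s$.

Fix $0<t_0<t_1$, $\varepsilon>0$ and $L>\sup_{[t_0,t_1]}\|u\|_\infty$. Put
$\bar K(t,s)=K(t-t_0+\varepsilon,s)$ and $z=e^{-Lt}(k-\bar K)$. Then $z_+$ vanishes at
$s=0$ and, uniformly on $[t_0,t_1]$, as $s\to\infty$. Suppose that $z$ has a positive
maximum on $[t_0,t_1]\times[0,\infty)$ at a point $(t,s)$ with $t>t_0$. At this point
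$\lambda:=u^*(s)=\bar K_s\in(0,L)$. By the mean value theorem there are
$s_j\downarrow s$ with $u^*(s_j)\le\bar K_s(t,s_j)$, so that
\[
h_j:=\lambda-u^*(s_j)\ge(s_j-s)\big(|\bar K_{ss}(t,s)|+o(1)\big).
\]
Thus $A=\{u\ge\lambda\}$ has measure $s$, and $A_j=\{\lambda-h_j<u<\lambda\}$ has measure
at most $s_j-s$. The coarea formula and the isoperimetric inequality give
$\int_{A_j}|\nabla u|\ge h_j\sqrt{4\pi s}$. Hence
$\int_{A_j}|\nabla u|^2\ge4\pi s\,h_j^2/(s_j-s)$.

For a regular value $\lambda'>0$ of $u(t)$, equation \eqref{KS} gives
\[
\int_{\{u>\lambda'\}}\partial_tu=-\int_{\{u=\lambda'\}}|\nabla u|
+\lambda'\int_{\{u>\lambda'\}}u .
\]
Averaging over $\lambda'\in(\lambda-h_j,\lambda)$ and letting $j\to\infty$, we get
\[
\int_A\partial_tu\le4\pi s\bar K_{ss}+\lambda k=\bar K_t+\lambda(k-\bar K).
\]
On the other hand $k(t',s)\ge\int_Au(t')$, with equality at $t'=t$. Maximality therefore
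implies $\int_A\partial_tu\ge\bar K_t+L(k-\bar K)$, a contradiction.

Consequently $z\le\sup_sz(t_0,s)_+$. This bound tends to $0$ with $\varepsilon$, because
$k(t_0,s)\le\min\{M,Ls\}$ and $K(\varepsilon,s)\to M$ for $s>0$. Let $\varepsilon\to0$
and then $t_0\to0$.
\end{proof}

Splitting the convolution at a suitable radius gives the standard inequalities
\begin{equation}\label{field}
\|\nabla E*f\|_\infty\le C\|f\|_1^{1/2}\|f\|_\infty^{1/2},\qquad
\|\nabla E*f\|_\infty\le C\|f\|_{4/3}^{2/3}\|f\|_\infty^{1/3}.
\end{equation}
By Lemma~\ref{Lcomp} and \eqref{field}, at all times,
\begin{equation}\label{Linf}
\|u(t)\|_\infty\le\frac b{2t},\qquad\|\nabla v(t)\|_\infty\le\frac C{\sqrt t},
\qquad 0\le n\le b,\qquad\|\nabla c\|_\infty\le C.
\end{equation}

\section{Entropy and moment estimates in the self-similar variables}\label{S3}

For $\varphi\in C^2_b(\R^2)$ we use the usual symmetrised weak formulation
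\begin{equation}\label{weak}
\frac d{dt}\int\varphi\,u=\int\Delta\varphi\,u
-\frac1{4\pi}\iint\mathcal K_\varphi(x,x')\,u(x)\,u(x'),\qquad
\mathcal K_\varphi=\frac{(\nabla\varphi(x)-\nabla\varphi(x'))\cdot(x-x')}{|x-x'|^2}.
\end{equation}
The kernel $\mathcal K_\varphi$ is the average, over the segment $[x,x']$, of the second
derivative of $\varphi$ in the direction of $x-x'$. If $V<\infty$, a truncation argument
shows that $\int x\,u$ is conserved and that $\int|x|^2u(t)=V+4M(1-\frac M{8\pi})t$.
The same identity holds for $U$ with $V=0$, so
\begin{equation}\label{vir}
\int|y|^2(n-\n)\,dy=\frac V{2t}.
\end{equation}

Let $w(r)=\int_{|y|<r}(\n-n)\,dy$. Since the masses agree, Fubini's theorem gives
\begin{equation}\label{parts}
\int\psi(|y|)\,(n-\n)\,dy=\int_0^\infty\psi'(r)\,w(r)\,dr
\end{equation}
for the radial weights $\psi$ used below.

\begin{lemma}\label{Lbreg}
We have $w\ge0$. If $\Phi\in C[0,b]\cap C^1(0,b]\cap C^2(0,b)$ is convex and
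$\psi(r)=-\Phi'(\n(r))$, then
\[
H_\Phi:=\int\big[\Phi(n)-\Phi(\n)-\Phi'(\n)(n-\n)\big]\,dy
\le\int_0^\infty\psi'(r)\,w(r)\,dr .
\]
\end{lemma}

\begin{proof}
The function
$j_\lambda=(n-\lambda)_+-(\n-\lambda)_+-\mathbf 1_{\{\n>\lambda\}}(n-\n)$ is nonnegative.
For $\lambda=\n(r)$, Lemma~\ref{Lcomp} gives $\int j_\lambda\,dy\le w(r)$. The integrand
of $H_\Phi$ equals $\int_0^b\Phi''(\lambda)\,j_\lambda\,d\lambda$. Apply Tonelli's theorem
and substitute $\lambda=\n(r)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
By \eqref{vir} and \eqref{parts}, $\int_0^\infty r\,w\,dr=V/(4t)$. For
$\Phi(z)=z\log z$ we have $\psi'=r+m/r\le(1+b/2)\,r$, and the entropy bound follows.

Next define $\Phi$ by $\Phi(0)=0$ and $\Phi'(\n(r))=-r^2/2$. Then $H_\Phi\le V/(4t)$.
It remains to show that $W_2(n,\n)^2\le2H_\Phi$, since
$W_2(u,U)^2=2t\,W_2(n,\n)^2$.

Let $P(z)=z\Phi'(z)-\Phi(z)$, so that $\nabla P(\n)=-y\,\n$. We first check McCann's
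condition $2zP'\ge P$. In the variable $s=r^2/2$, with $\mu=M/2\pi<4$,
\[
\frac{dm}{ds}=\n,\qquad 2s\frac{d\n}{ds}=-(2s+m)\,\n,\qquad P(\n)=\mu-m,\qquad
\n P'(\n)=\frac{2s\,\n}{2s+m}.
\]
So the condition is $F(s):=4s\,\n-(2s+m)(\mu-m)\ge0$. Differentiation gives
\[
F'=(4-\mu-2s)\,\n-2(\mu-m),\qquad F''=(4-\mu-2s)\,\frac{d\n}{ds}.
\]
Hence $F$ is concave on $[0,2-\mu/2]$ and convex afterwards. As $F(0)=F(\infty)=0$,
it is nonnegative.

We finish with the usual transport argument \cite{McC,CGH}. Let $T$ be the Brenier map
from $\n$ to $n$, and let $J=\det DT$, where $DT$ is the derivative almost everywhere.
Then $\n/J=n\circ T\le b$ and $\int\Phi(n)=\int J\,\Phi(\n/J)$. McCann's condition says
that $j\mapsto j^2\Phi(z/j^2)$ is convex where it is defined. Therefore
\[
J\,\Phi(\n/J)-\Phi(\n)\ge-2P(\n)\big(\sqrt J-1\big)\ge-P(\n)\,(\operatorname{tr}DT-2).
\]
Since $\operatorname{tr}DT$ is at most the distributional divergence of $T$, an
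integration by parts gives $\int\Phi(n)-\int\Phi(\n)\ge-\int y\cdot(T-y)\,\n$. Adding
$\frac12\int(|T|^2-|y|^2)\,\n$ yields $H_\Phi\ge\frac12\int|T-y|^2\,\n$, as required.
Finally, if $u_0=M\delta_a$, then $u(t)=U(t,\cdot-a)$ and equality holds.
\end{proof}

We now drop the assumption $V<\infty$. Let $\chi(r)=1-(1+r^2)^{-2}$. This function is
increasing and comparable to $\min\{1,r^2\}$, and $\chi(r)\le2r^2$. For $R>0$ set
\[
\varphi_R(x)=\chi(|x|/R),\qquad e_R(t)=\int\varphi_R\,\rho(t)\,dx,\qquad
\omega(t)=\int(1+|y|^2)\,(\n-n)_+\,dy .
\]
By \eqref{parts}, $e_R\ge0$. Also $\omega\le C$, and, since $\int\rho=0$,
\begin{equation}\label{om}
\|\rho(t)\|_1\le2\omega(t),\qquad
\int\varphi_R\,|\rho(t)|\le e_R(t)+\frac{8t}{R^2}\,\omega(t).
\end{equation}

\begin{proposition}\label{Ptrunc}
For $0<t\le R^2$ we have $C^{-1}\sigma(R^2)\le e_R(t)\le C\sigma(R^2)$. Consequently,
for all $t>0$ and $p\in[1,\infty]$,
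\begin{equation}\label{rough}
\sigma(t)\le C\,t^{1-\frac1p}\|\rho(t)\|_p,\qquad\|\rho(t)\|_1^2\le C\sigma(t).
\end{equation}
\end{proposition}

\begin{proof}
Let $\kappa=\sqrt{2t}/R\le\sqrt2$, and apply Lemma~\ref{Lbreg} with
$\Phi(z)=\frac43z^{3/2}$. On the one hand, $H_\Phi\ge\frac12\int(\n-n)_+^2\,\n^{-1/2}$.
On the other hand, \eqref{prof} gives
$\psi'\le Cre^{-r^2/4}\le C\kappa^{-2}\frac d{dr}\chi(\kappa r)$. The Cauchy-Schwarz
inequality and \eqref{parts} then yield
\begin{equation}\label{om2}
\omega(t)^2\le C\,\frac{R^2}t\,e_R(t).
\end{equation}

Write $\varphi=\varphi_R$. Subtracting \eqref{weak} for $U$ from \eqref{weak} for $u$,
we get
\[
e_R'=\int h\,\rho-\frac1{4\pi}\iint\mathcal K_\varphi\,\rho(x)\rho(x'),\qquad
h=\Delta\varphi-\frac1{2\pi}\int\mathcal K_\varphi(\cdot,x')\,U(x')\,dx'.
\]
Here $h=\Delta\varphi+\nabla\varphi\cdot(\nabla E*U)-\sum_i\partial_iE*(U\partial_i\varphi)$
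is radial. With $r=|x|$ and $m_U(r)=\int_0^rU\,s\,ds<4$, the radial derivatives of the
last two terms are $-(m_U\varphi'/r)'$ and $U\varphi'$. Since $m_U'=rU$,
\[
h'=(\Delta\varphi)'-m_U\,(\varphi'/r)' .
\]
As $\chi'(r)=4r(1+r^2)^{-3}$, this gives $|h'|\le CR^{-2}\varphi'$. By \eqref{parts} and
$w\ge0$, we obtain $|\int h\rho|\le CR^{-2}e_R$.

In the quadratic term we may subtract a constant from $\mathcal K_\varphi$, because
$\int\rho=0$. We have $|D^2\varphi-4R^{-2}\mathrm{Id}|\le CR^{-2}\varphi$, and
$\varphi\le\varphi(x)+\varphi(x')$ on $[x,x']$. By \eqref{om}, \eqref{om2} and
$\|\rho\|_1\le2M$, this term is therefore bounded by
\[
CR^{-2}\|\rho\|_1\int\varphi|\rho|\le CR^{-2}\big(e_R+tR^{-2}\omega^2\big)\le CR^{-2}e_R .
\]
So $|e_R'|\le CR^{-2}e_R$ on $(0,R^2]$. Since $e_R(0^+)=\int\varphi\,du_0$ is comparable
to $\sigma(R^2)$, the first claim follows.

Now take $R^2=t$. The first inequality in \eqref{rough} follows from H\"older's
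inequality, because $e_R(t)=-\int(1+|x|^2/t)^{-2}\rho$. The second follows from
\eqref{om} and \eqref{om2}.
\end{proof}

Fix $\zeta\in C_c^\infty(\R^2;\R^2)$ with $\zeta(z)=z$ for $|z|\le1$. For $0<\kappa\le1$,
let
\[
\ell_\kappa(t)=\int\zeta(\kappa y)\,(n-\n)\,dy,\qquad Z(t)=\sup_{0<s\le t}s\,\omega(s)\le Ct .
\]

\begin{lemma}\label{Lfirst}
For all $t>0$ and $0<\kappa\le1$,
$\ \big|\ell_\kappa(t)-\frac\kappa{\sqrt2}\,\nu(t)\big|\le C\sigma(t)+C\kappa^4Z(t)/t$.
\end{lemma}

\begin{proof}
Fix $R=\sqrt{2t}/\kappa$ and let $\ell(s)=\int\zeta(x/R)\,\rho(s)\,dx$, so that
$\ell(t)=\ell_\kappa(t)$. The second derivatives of $\zeta(\cdot/R)$ are bounded by
$CR^{-2}\varphi_R$. For $s\le t$, \eqref{weak}, \eqref{om} and
Proposition~\ref{Ptrunc} give
\[
|\ell'(s)|\le CR^{-2}\Big(\int\varphi_R|\rho(s)|+\|\rho(s)\|_1\int\varphi_RU(s)\Big)
\le CR^{-2}\big(\sigma(R^2)+R^{-2}s\,\omega(s)\big).
\]
Integrate over $(0,t)$, and use $\sigma(R^2)\le\sigma(t)$. Finally,
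$\ell(0^+)=\int\zeta(x/R)\,du_0$ differs from $\kappa\,\nu(t)/\sqrt2$ by at most
$C\,u_0(\{|x|>\sqrt t\})\le C\sigma(t)$.
\end{proof}

\section{A spectral gap estimate}\label{S4}

Let $X_0=\{\eta\in X:\int\eta=0\}$. For $\eta\in X_0$ put $f=\eta/\n$ and $g=E*\eta$.
The linearisation of \eqref{RKS} at $\n$ is
$\mathcal L\eta=\nabla\cdot(\n\nabla(f-g))$. Define
\begin{align*}
\Gamma[\eta]&=\sup_\psi\int\big(2\eta\psi-|\nabla\psi|^2\big)=\int|\nabla g|^2,&
Q_1[\eta]&=\|\eta\|_X^2-\Gamma[\eta]=\int\eta\,(f-g),\\
N[\eta]&=\sup_\psi\int\big(2\eta\psi-\n|\nabla\psi|^2\big),&
Q_2[\eta]&=\int\n\,|\nabla(f-g)|^2,
\end{align*}
with suprema over $\psi\in C_c^\infty(\R^2)$. We also write
$\mathcal M[\eta]=|\int y\,\eta|+|\int|y|^2\eta|$.

\begin{proposition}\label{Pgap}
There is $\Lambda=\Lambda(M)>2$ such that, for all $\eta\in X_0$,
\[
\frac{\|\eta\|_X^2}{1+b}\le Q_1[\eta]\le\|\eta\|_X^2,\qquad
Q_2[\eta]\ge\Lambda\,Q_1[\eta]-C\,\mathcal M[\eta]^2 .
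\]
\end{proposition}

\begin{proof}
Conjugation by $\sqrt{\n}$ turns $\int\n|\nabla\psi|^2$ into a Schr\"odinger form with
potential $\frac14(r+m/r)^2-1-\frac12\n$, which tends to $+\infty$. So $H^1(\n dy)$ embeds
compactly in $L^2(\n dy)$, and the Poincar\'e inequality holds. Hence $N$ is a compact
quadratic form on $X_0$. So is $\Gamma$, because $\Gamma\le bN$.

Consider the three functions $\eta_i=\partial_i\n$ ($i=1,2$) and
$\eta_0=\nabla\cdot(y\,\n)$. For them $f-g$ equals $-y_i$ and $-|y|^2$ respectively, up to
constants. The solutions of $-\nabla\cdot(\n\nabla\psi)=\eta_i$ are $-y_i$ and $-|y|^2/2$.
The associated bilinear forms therefore satisfy
\begin{equation}\label{eig}
Q_1[\eta_i,\eta]=N[\eta_i,\eta]=-\int y_i\,\eta\quad(i=1,2),\qquad
Q_1[\eta_0,\eta]=2N[\eta_0,\eta]=-\int|y|^2\eta .
\end{equation}

We claim that $B=Q_1-2N$ is positive definite on $Y=\{\eta\in X_0:\mathcal M[\eta]=0\}$.
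The forms and the constraints decouple in angular Fourier modes. On the mode
$p(r)\cos k\theta$ or $p(r)\sin k\theta$, $B$ is a positive multiple of
$B_k[p]=\int_0^\infty p^2\,\n^{-1}r\,dr-\Gamma_k[p]-2N_k[p]$, where
\[
\Gamma_k[p]=\sup_\psi\int_0^\infty\Big(2p\psi-\psi'^2-\frac{k^2}{r^2}\psi^2\Big)r\,dr,\qquad
N_k[p]=\sup_\psi\int_0^\infty\Big(2p\psi-\n\psi'^2-\n\frac{k^2}{r^2}\psi^2\Big)r\,dr .
\]
Points have zero capacity, so it is enough to take $\psi\in C_c^\infty(0,\infty)$. Note
that $B_k$ increases with $k$.

\smallskip\noindent\emph{Mode $k=0$.} Here $\int_0^\infty p\,r\,dr=0$. Let
$q(r)=\int_0^rp\,s\,ds$. By \eqref{prof}, the positive function $q_0=r^2\n$ solves
$-(q_0'/(r\n))'-q_0/r=2q_0/(r\n)$. Hence
\[
B_0[p]=\int_0^\infty\Big(\frac{q'^2}{r\n}-\frac{q^2}r-\frac{2q^2}{r\n}\Big)dr
\ge\int_0^\infty r^3\,\n\,\big|(q/q_0)'\big|^2\,dr .
\]
Indeed, this is an identity for $p\in C_c^\infty(0,\infty)$, and the general case follows
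by density and Fatou's lemma. So $B_0\ge0$, and it vanishes only on multiples of $\eta_0$.
No nonzero multiple of $\eta_0$ lies in $Y$.

\smallskip\noindent\emph{Mode $k=1$.} If $p\ne0$ and $\int_0^\infty p\,r\,dr=0$, then
$N_1[p]<N_0[p]$, since the supremum defining $N_1[p]$ is attained at a nonzero function of
the energy space. Thus $B_1[p]>B_0[p]\ge0$. This shows that $B_1$ cannot be nonpositive on
a two-dimensional space.

By \eqref{eig}, $B_1[\n',p]=\int_0^\infty p\,r^2dr$, and in particular $B_1[\n']<0$.
Suppose that $p\ne0$ satisfies the constraint $\int_0^\infty p\,r^2dr=0$ and that
$B_1[p]\le0$. Then $B_1\le0$ on the span of $p$ and $\n'$, which is impossible.

\smallskip\noindent\emph{Modes $k\ge2$.} It suffices to treat $k=2$. By \eqref{prof}, the
positive functions $r^2$ and $m$ satisfy
\begin{align*}
-\frac1r\big(r\,\n\,(r^2)'\big)'+\frac{4\n}{r^2}\,r^2&=2(r^2+m)\,\n,\\
-\frac1r(r\,m')'+\frac{4m}{r^2}&=(r^2+m)\,\n+\varrho,\qquad
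\varrho:=\frac{4m}{r^2}-2\n>0 .
\end{align*}
Multiply the first identity by $r\psi^2/r^2$ and the second by $r\psi^2/m$, and integrate
by parts. This gives the Hardy inequalities
\begin{align*}
\int_0^\infty\n\Big(\psi'^2+\frac{4\psi^2}{r^2}\Big)r\,dr&\ge
\int_0^\infty\frac{2(r^2+m)\,\n}{r^2}\,\psi^2\,r\,dr,\\
\int_0^\infty\Big(\psi'^2+\frac{4\psi^2}{r^2}\Big)r\,dr&\ge
\int_0^\infty\frac{(r^2+m)\,\n+\varrho}m\,\psi^2\,r\,dr .
\end{align*}
For $p\ne0$ we deduce that
\[
2N_2[p]+\Gamma_2[p]\le\int_0^\infty\frac{p^2}{\n}
\Big(\frac{r^2}{r^2+m}+\frac m{r^2+m+\varrho/\n}\Big)r\,dr
<\int_0^\infty\frac{p^2}{\n}\,r\,dr .
\]
This proves the claim.

\smallskip
The form $B$ is a compact perturbation of $\|\cdot\|_X^2$, so being positive definite on
$Y$ it is coercive there. Hence $Q_1\ge\Lambda N$ on $Y$ for some $\Lambda>2$. By
\eqref{eig}, the decomposition $X_0=Y\oplus\R\eta_0\oplus\R\eta_1\oplus\R\eta_2$ is
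orthogonal for both $Q_1$ and $N$. On all of $X_0$ we thus have
\[
Q_1\ge N,\qquad Q_1\ge\Lambda N-C\mathcal M^2 .
\]
The first inequality gives $\|\eta\|_X^2=Q_1+\Gamma\le(1+b)\,Q_1$. Taking
$\psi=(f-g)/\Lambda$ in the definition of $N$ gives $Q_2\ge2\Lambda Q_1-\Lambda^2N$, and
the second inequality completes the proof.
\end{proof}

\begin{corollary}\label{Cen}
Let $\eta\in C_\tau(X_0)$, with $f\in L^2_{\tau,\rm loc}(H^1(\n dy))$, solve
\[
\partial_\tau\eta=\mathcal L\eta-\nabla\cdot(\eta\beta)+\Sigma,
\]
where $\|\beta\|_\infty^2$ and $N[\Sigma]$ are locally integrable in $\tau$. Then, for
almost every $\tau$ and all $\theta\in(0,1]$,
\[
\frac12\frac{dQ_1}{d\tau}\le-(1-\theta)\Lambda\,Q_1+C\mathcal M^2
+\frac C\theta\big(\|\beta\|_\infty^2\,Q_1+N[\Sigma]\big).
\]
\end{corollary}

\begin{proof}
Testing the equation with $f-g$ gives
$\frac12Q_1'\le-Q_2+\big(\|\beta\|_\infty\|\eta\|_X+N[\Sigma]^{1/2}\big)Q_2^{1/2}$.
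Apply Young's inequality and Proposition~\ref{Pgap}.
\end{proof}

\section{Proof of Theorems~\ref{T1} and~\ref{T2}}\label{S5}

Let $\beta=\nabla c-\nabla c_\infty$. Regarding $\beta$ as given, we shall use the linear
equation
\begin{equation}\label{lin}
\partial_\tau\tilde n=\nabla\cdot\big(\n\nabla(\tilde n/\n)\big)
-\nabla\cdot(\tilde n\,\beta)+S ,
\end{equation}
which is \eqref{RKS} when $\tilde n=n$ and $S=0$. Assume that $\beta\in L^2_\tau L^\infty$,
$S\in L^2_\tau X$, and that the initial datum is in $X$. Standard variational theory then
gives a solution in $C_\tau(X)$ with $\tilde n/\n\in L^2_\tau H^1(\n dy)$. For the drifts
below, which are bounded or $O(\tau^{-1/3})$, Duhamel's formula in the original variables
shows that this is the only solution that is bounded in $L^1$. This justifies both of our
uses of Corollary~\ref{Cen}.

\begin{proof}[Proof of Theorem~\ref{T2}]
In this proof the constants may also depend on $K$. Let $u$ solve \eqref{KS} with
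$u_0=n_0$. Then $n(\tau,y)=e^{2\tau}u(t,e^\tau y)$, where now $t=(e^{2\tau}-1)/2$. Put
$\eta=n-\n$.

For $\tau\ge1$, \eqref{Linf} gives $\|\eta\|_\infty\le C$. By \eqref{rough} and
$\sigma(t)\le V/t\le C/t$,
\[
\|\eta\|_1\le\|u(t)-U(t)\|_1+\|U(t)-U(t+\tfrac12)\|_1\le Ce^{-\tau}.
\]
So $\|\beta\|_\infty^2\le Ce^{-\tau}$ by \eqref{field}.

For small times, the local theory in $L^{4/3}$ (see \cite{BC}) gives
$\|u(t)\|_{4/3}\le2\|n_0\|_{4/3}$ on an interval whose length is bounded below in terms of
$\|n_0\|_{4/3}\le C$. With \eqref{field} and \eqref{Linf}, this gives
$\|\beta\|_\infty\le C\tau^{-1/3}$ for $\tau\le1$. Altogether,
$\int_0^\infty e^{\tau/2}\|\beta\|_\infty^2\,d\tau\le C$.

We have $\partial_\tau\eta=\mathcal L\eta-\nabla\cdot(\eta\beta)$. The moment identities of
Section~\ref{S3} give $\int y\,\eta=e^{-\tau}A_1$ and $\int|y|^2\eta=e^{-2\tau}A_2$. The
lower bound follows by the Cauchy-Schwarz inequality. Corollary~\ref{Cen} with
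$\theta=e^{-\tau/2}$ yields
\[
Q_1'\le\big(-2\Lambda+a(\tau)\big)Q_1+C\big(|A_1|^2e^{-2\tau}+A_2^2\,e^{-4\tau}\big),
\qquad a\ge0,\quad\int_0^\infty a\,d\tau\le C .
\]
Since $\Lambda>2$, Gronwall's lemma gives the upper bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
We return to the variables \eqref{var}. The function $\sigma$ is continuous and decreases
to $0$, while $t\sigma(t)$ is nondecreasing. For $s\le t$ we have
$s|\nu(s)|\le t|\nu(t)|+t\sigma(t)$, so
\begin{equation}\label{mono}
sD(s)\le2\,tD(t)\qquad(s\le t).
\end{equation}
Let $\delta>0$ be a small constant, to be fixed in Step~3 in terms of $M$. Choose $t_0>0$
with $\sigma(t_0)\le\delta$, let $\tau_0$ be the corresponding rescaled time, and put
\[
\sigma_0(t)=\sigma(t)+t_0/t,\qquad D_0(t)=D(t)+t_0/t .
\]
By \eqref{field}, \eqref{Linf} and \eqref{rough}, $\|\beta\|_\infty^2\le C\sqrt\delta$ for
$\tau\ge\tau_0$.

\smallskip\noindent\emph{Step 1: the tail.} Let $C_1$ be the bound on $\|\nabla c\|_\infty$
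in \eqref{Linf}, let $\langle y\rangle=(1+|y|^2)^{1/2}$, and set
$\varpi=\langle y\rangle^2e^{-(2C_1+1)/\langle y\rangle}$. As $|y|\to\infty$,
\[
\Delta\varpi+(\nabla c-y)\cdot\nabla\varpi\le\big(-2-|y|^{-1}+O(|y|^{-2})\big)\varpi .
\]
We can therefore choose $0\le a\in C_c^\infty(\R^2)$, depending only on $M$, such that
\begin{equation}\label{lyap}
\Delta\varpi+(\nabla c-y)\cdot\nabla\varpi-a\varpi\le-2\varpi\quad\text{on }\R^2 .
\end{equation}
Define $n_1$ for $\tau\ge\tau_0$ by
\[
\partial_\tau n_1=\Delta n_1+\nabla\cdot\big(n_1(y-\nabla c)\big)-a\,n_1,
\qquad n_1(\tau_0)=n(\tau_0).
\]
Then $0\le n_1\le n$. We claim that
\begin{equation}\label{tail}
\|n_1(\tau)\|_1+\|n_1(\tau)\|_\infty\le C\sigma_0(t).
\end{equation}

Fix $\tau$, and split the initial datum at $|y|=e^{\tau-\tau_0}$. The solution issued from
the outer part has nonincreasing mass. For the solution issued from the inner part, the
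integral against $\varpi$ decays at least like $e^{-2(\tau-\tau_0)}$, by \eqref{lyap}. Hence
\[
\|n_1(\tau)\|_1\le C\int\min\big\{1,e^{-2(\tau-\tau_0)}\langle y\rangle^2\big\}\,n(\tau_0)\,dy
\le C\frac{t_0}t+C\int\varphi_{\sqrt t}\;u(t_0)\,dx .
\]
The last integral is at most $e_{\sqrt t}(t_0)+Ct_0/t$. By Proposition~\ref{Ptrunc} it is
therefore at most $C\sigma_0(t)$.

For $\tau\le\tau_0+1$ we have $n_1\le b\le C\sigma_0(t)$. For $\tau\ge\tau_0+1$ we use the
upper bound on the fundamental solution of the heat equation with a bounded drift
\cite{Ar}. Applied in the original variables, rescaled so that $t=1$, it gives
$\|n_1(\tau)\|_\infty\le C\|n_1(\tau-1)\|_1$. Since $\sigma_0(t/e^2)\le e^2\sigma_0(t)$,
\eqref{tail} follows.

\smallskip\noindent\emph{Step 2: the part in $X$.} Set
\[
\alpha=\|n_1\|_1/M,\qquad\xi=n_1-\alpha\,\n,\qquad\eta=n-\n-\xi .
\]
The function $n-n_1=\eta+(1-\alpha)\,\n$ solves \eqref{lin} with $S=a\,n_1$ and zero initial
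datum. Hence $\eta\in C_\tau(X_0)$ and $\eta(\tau_0)=0$. Using
$\beta=\nabla E*\eta+\nabla E*\xi$, we find that
\[
\partial_\tau\eta=\mathcal L\eta-\nabla\cdot(\eta\beta)+\Sigma,\qquad
\Sigma=a\,n_1+\alpha'\,\n-\nabla\cdot\big(\n(\nabla E*\xi-\alpha\beta)\big).
\]
Here $\alpha'=-M^{-1}\int a\,n_1$, so $a\,n_1+\alpha'\n\in X_0$. By \eqref{tail} and
\eqref{field}, $N[\Sigma]\le C\sigma_0^2$. Moreover $n_1\ge0$ implies
$(\n-n)_+\le|\eta|+\alpha\,\n$, whence
\begin{equation}\label{omeg}
\omega\le C\big(\|\eta\|_X+\sigma_0\big).
\end{equation}

To estimate the moments of $\eta$, let $0<\kappa\le1$. We have
\[
\big|2\kappa^2|y|^2-\chi(\kappa|y|)\big|\le C\kappa^4|y|^4,\qquad
|\kappa y-\zeta(\kappa y)|\le C\kappa^2|y|^2,\qquad\|\xi\|_1\le C\sigma_0 .
\]
Proposition~\ref{Ptrunc} with $R=\sqrt{2t}/\kappa$ and Lemma~\ref{Lfirst} then give
\[
\Big|\int|y|^2\eta\Big|\le C\kappa^{-2}\sigma_0+C\kappa^2\|\eta\|_X,\qquad
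\Big|\int y\,\eta\Big|\le C\kappa^{-1}D_0+C\kappa^3\frac Zt+C\kappa\|\eta\|_X ,
\]
with constants independent of $\kappa$.

\smallskip\noindent\emph{Step 3: the upper bound in $L^1$.} In Corollary~\ref{Cen}, fix
$\theta$ so that $(1-\theta)\Lambda>2$. Then fix $\delta$, and restrict $\kappa$, so that the
terms $\|\beta\|_\infty^2Q_1$ and $\kappa^2\|\eta\|_X^2$ can be absorbed. Recalling that
$t^2=e^{4\tau}/4$, we obtain $\gamma=\gamma(M)>0$ such that
\[
\frac d{d\tau}\big(t^2Q_1\big)\le-\gamma\,t^2Q_1+C\kappa^{-4}(tD_0)^2+C\kappa^2Z^2 .
\]
Now $Q_1$ vanishes at $\tau_0$, $Z$ is nondecreasing, and $D_0$ satisfies \eqref{mono}.
For $t_0\le s\le t$ we thus get
\[
s\,\|\eta(s)\|_X\le C\kappa^{-2}\,tD_0(t)+C\kappa\,Z(t).
\]
Use \eqref{omeg} for $t_0\le s\le t$, and $s\,\omega(s)\le Ct_0$ for $s\le t_0$. This gives
$Z(t)\le C\kappa^{-2}tD_0(t)+C\kappa Z(t)$. As $Z(t)$ is finite, a small choice of $\kappa$
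yields
\[
Z(t)\le C\big(tD(t)+t_0\big)\qquad(t\ge t_0).
\]

It remains to remove $t_0$. Let $t_*=\inf\{t>0:\sigma(t)\le\delta\}$. If $t_*=0$, we let
$t_0\to0$. If $t_*>0$, then $\sigma(t_*)=\delta$ and we take $t_0=t_*$. In that case
$t_0\le t\sigma(t)/\delta$ for $t\ge t_*$, while $Z(t)\le Ct\le Ct\sigma(t)/\delta$ for
$t<t_*$. In all cases,
\begin{equation}\label{Zb}
t\,\|\rho(t)\|_1\le2Z(t)\le C\,tD(t)\qquad(t>0).
\end{equation}

\smallskip\noindent\emph{Step 4: the upper bound in $L^\infty$.} The quantity
$Z_\infty(t)=\sup_{s\le t}s^2\|\rho(s)\|_\infty$ is finite by \eqref{Linf}. We have
\[
\partial_t\rho=\Delta\rho-\nabla\cdot\big(\rho\,\nabla v+U\,\nabla E*\rho\big).
\]
By \eqref{field} and \eqref{Linf}, the vector field in parentheses is bounded at any time
$s\le t$ by $Cs^{-5/2}(Z_\infty(t)+Z(t))$. Duhamel's formula on $[(1-\varepsilon)s,s]$, with
$0<\varepsilon\le\frac12$, gives
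\[
Z_\infty(t)\le C\varepsilon^{-1}Z(t)+C\sqrt\varepsilon\,\big(Z_\infty(t)+Z(t)\big).
\]
Choosing $\varepsilon$ small, we get $Z_\infty\le CZ$, hence
$t\|\rho(t)\|_\infty\le CD(t)$. Interpolation with \eqref{Zb} proves the upper bound for all
$p$.

\smallskip\noindent\emph{Step 5: the lower bound.} By Lemma~\ref{Lfirst} and \eqref{Zb},
\[
\kappa\,|\nu(t)|\le C|\ell_\kappa(t)|+C\sigma(t)+C\kappa^4|\nu(t)| .
\]
Fix $\kappa$, depending only on $M$, so that the last term is absorbed. H\"older's
inequality gives $|\ell_\kappa(t)|\le Ct^{1-1/p}\|\rho(t)\|_p$, and \eqref{rough} gives the
same bound for $\sigma(t)$. Hence $D(t)\le Ct^{1-1/p}\|\rho(t)\|_p$.
\end{proof}

\begin{remark}
The number $\Lambda$ is obtained by compactness, and we have not tracked the constants of
Theorems~\ref{T1} and~\ref{T2} as $M\to8\pi$. The Wasserstein estimate of Theorem~\ref{T3}
is uniform in $M$, but it compares $u$ only with the solution issued from a Dirac mass. We
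have not proved the stronger contraction
$W_2(n(\tau),\n)\le e^{-\tau}W_2(n_0,\n)$ for non-radial data; for radial data it is due to
\cite{CC}.
\end{remark}

\end{document}
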